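\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\hu}{\mathcal H^1}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\ombar}{\overline\Omega}
\newcommand{\nb}{\nu_{\partial\Omega}}
\newcommand{\Hb}{H_{\partial\Omega}}
\newcommand{\dir}{H^1_U(\Omega\setminus\Gamma)}
\newcommand{\rb}{\partial^*\!}
\newcommand{\tin}{{\rm in}}
\newcommand{\tout}{{\rm out}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

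\title[Strict stability and local minimality]{Strict stability implies local minimality for the Mumford-Shah functional: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bonacini and Morini that strictly stable regular critical points of the planar Mumford-Shah functional are local minimizers in $L^1$. The proof uses no regularity theory for quasi-minimizers, and it shows that the energy grows quadratically away from the critical point.
\end{abstract}

\maketitle

\section{Introduction}

In the model for image segmentation of Mumford and Shah \cite{MS}, as in the variational theory of brittle fracture, one minimizes the sum of a bulk energy and the length of an unknown set of discontinuities. In a bounded open set $\Omega\subset\R^2$ the principal part of this energy is
\begin{equation}\label{F}
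F(K,v):=\int_{\Omega\setminus K}|\nabla v|^2\,dx+\hu(K\cap\Omega),
\end{equation}
where $K$ is closed and $v\in H^1(\Omega\setminus K)$. The books \cite{AFP,Dav} treat existence and regularity of minimizers. Since $F$ is not convex, the Euler equations do not decide whether a given configuration is minimal, and one is led to second order conditions.

Cagnetti, Mora and Morini \cite{CMM} computed the second variation at a critical pair $(\Gamma,u)$ with $\Gamma$ smooth. They showed that its positivity implies minimality under $C^2$-small deformations of $\Gamma$. Bonacini and Morini \cite{BM} then proved that it implies minimality against all competitors close to $u$ in $L^1$, whatever their discontinuity set. Their proof, the only one we know of, is of the type developed in \cite{FM,CL,AFM}. It passes from $W^{2,\infty}$-minimality to $C^{1,\alpha}$-minimality and then to $L^1$-minimality, each time replacing the competitor by the solution of an auxiliary minimum problem. It needs the second variation at non-critical pairs, regularity up to the boundary for quasi-minimizers of both the perimeter and the Mumford-Shah functional, a density estimate under mixed boundary conditions, and the calibration of \cite{Mor}.

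In this paper we prove the theorem without any of these tools. We use only basic properties of $BV$ functions and the classical boundary regularity of the harmonic function $u$. The conclusion is also quantitative: if $v$ satisfies the same boundary conditions as $u$ and is close to $u$ in $L^1$, then
$$
F(K,v)\ge F(\Gamma,u)+c\Bigl(\int_\Omega\min\{|v-u|,1\}\,dx\Bigr)^2 .
$$
The precise statement, which accounts for possible free additive constants, is Theorem~\ref{main}.

The argument has three parts. First, we extend the two branches $u^+$ and $u^-$ of $u$ across $\Gamma$. As $u$ has a nonzero jump, the extensions can be kept apart. Choosing a level set of $v$ between them and truncating, we replace $v$ by a \emph{two-phase competitor}
$$
u^+\chi_E+u^-\chi_{\Omega\setminus E}+w,\qquad\text{with $w$ uniformly small.}
$$
The energy increases at most by a multiple of the area of the set where the truncation acts. This is of higher order, because the truncation acts only where $|w|$ is maximal and we control $w$ in $L^4$.

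Second, the first eigenfunction of the local part of the second variation provides a vector field $\xi$ extending the normal to $\Gamma$. With this field, the divergence theorem turns the energy difference due to $E$ into a sum of two \emph{nonnegative} terms, up to a negligible error. For such terms lower semicontinuity is enough, so we never have to show that $\partial E$ is a graph or is close to one.

Third, we suppose that minimality fails along a sequence $(E_n,w_n)$ and divide by $\|w_n\|_{L^2}$. The sets converge to a normal displacement $\vphi$ of $\Gamma$ and the functions to a nonzero Sobolev function. The one term coupling $E_n$ and $w_n$ passes to the limit by a trace inequality, again supplied by $\xi$, and the limit contradicts strict stability.

Several ingredients are borrowed. The excess $\int_{\rb E}(1-\xi\cdot\nu_E)$ is used by Fischer, Hensel, Laux and Simon \cite{FHLS} and by Hensel and Laux \cite{HL} to prove minimality for pure interface energies without regularity theory. The height function of Lemma~\ref{blowup} also appears in \cite{HL}. These works are the closest to ours in method. Fields whose divergence has a strict sign are used for stability inequalities by De Philippis and Maggi \cite{DPM}, and our choice of $\xi$ is a version of the classical Legendre-Jacobi theory. Proving sufficiency by normalizing a sequence of competitors goes back to Hestenes; see Grabovsky and Mengesha \cite{GM}. The combination of the coarea formula and truncation is in the spirit of De Giorgi, Carriero and Leaci \cite{DCL}. What we add is the reduction to two-phase competitors and the treatment of the coupling between the set and the function. As in \cite{BM}, the curve $\Gamma$ is smooth; for triple junctions see \cite{Cri}.

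\smallskip
Section~\ref{s:prelim} contains notation and standard facts, and Section~\ref{s:setting} the statement of the theorem. The auxiliary fields are built in Section~\ref{s:fields}. Section~\ref{s:two} deals with two-phase competitors, and Section~\ref{s:proof} with general ones. An example concerning the hypotheses is given in Section~\ref{s:ex}, and the regularity of $u$ is checked in the Appendix.

\section{Notation and preliminaries}\label{s:prelim}

Throughout, $\Omega\subset\R^2$ is bounded, open and connected, with boundary of class $C^3$, outer normal $\nb$ and curvature $\Hb$ (positive for a disc). Integrals over curves and reduced boundaries are taken with respect to $\hu$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

\subsection{Coordinates near the discontinuity set}\label{s:coord}
Let $\Gamma$ be an embedded $C^\infty$ arc which lies in $\Omega$ except for its endpoints, meets $\partial\Omega$ orthogonally there, and divides $\Omega$ into two components $\Omega^+$ and $\Omega^-$. These are Lipschitz domains. Let $\nu$ be the unit normal pointing into $\Omega^+$ and let $\tau:=\nu^\perp$, where $^\perp$ is a fixed rotation by a right angle. We parametrize $\Gamma$ by $\gamma:[0,L]\to\ombar$ with $\gamma'=\tau$, and identify functions on $\Gamma$ with functions on $[0,L]$. The curvature $H$ is defined by $\nu'=H\tau$.

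After prolonging $\gamma$ smoothly, we use near $\Gamma$ the coordinates $x=\gamma(s)+t\nu(s)$, in which
\begin{equation}\label{divformula}
\dv(X_1\nu+X_2\tau)=\partial_tX_1+\frac{HX_1+\partial_sX_2}{1+Ht}.
\end{equation}
For small $t_0>0$ we have a neighborhood $N=\{a(t)<s<b(t),\ |t|<t_0\}$ of $\Gamma$ in $\Omega$ whose two lateral sides lie in $\partial\Omega$. Here $a,b\in C^3$, $a(0)=0$, $b(0)=L$ and $a'(0)=b'(0)=0$. With $r:=L(s-a(t))/(b(t)-a(t))$, the map $(r,t)$ is a $C^3$ diffeomorphism of $\overline N$ onto $[0,L]\times[-t_0,t_0]$. We have $r=s$ on $\Gamma$ and $dx=(1+O(t))\,dr\,dt$. We extend $t$ to a Lipschitz function on $\ombar$ by setting $t:=\pm t_0$ in $\Omega^\pm\setminus N$.

\subsection{Functions of bounded variation}
For $f\in SBV(\Omega)$ we write $\nabla f$ for the approximate gradient and $S_f$ for the jump set. If $E$ has finite perimeter in $\Omega$, then $\rb E$ is its reduced boundary \emph{in $\Omega$}, $\nu_E$ is the \emph{inner} normal, and $f_\tin$, $f_\tout$ are the traces of $f$ on $\rb E$ from inside and outside $E$. Besides the chain rule and the Gauss-Green formula, we use the following facts from \cite[Proposition~4.4, Theorem~3.40, Corollary~3.49 and Theorem~3.84]{AFP}.
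\begin{itemize}
\item[(B1)] If $K$ is closed, $\hu(K\cap\Omega)<\infty$ and $f\in H^1(\Omega\setminus K)$ is bounded, then $f\in SBV(\Omega)$ and $\hu(S_f\setminus K)=0$.
\item[(B2)] $|Df|(A)=\int_\R\hu(A\cap\rb\{f>\ell\})\,d\ell$ for $f\in BV(\Omega)$ and every Borel set $A\subset\Omega$.
\item[(B3)] On a bounded Lipschitz domain of $\R^2$, $BV$ embeds continuously in $L^2$ and compactly in $L^1$.
\item[(B4)] If $f\in SBV(\Omega)$ is bounded and $E$ has finite perimeter, then
$$
D(f\chi_E)=\chi_E\nabla f\,dx+f_\tin\,\nu_E\,\hu\res\rb E+R,\qquad |R|\le2\|f\|_\infty\,\hu\res(S_f\setminus\rb E).
$$
\end{itemize}

\section{Setting and main result}\label{s:setting}

The definitions below are those of \cite[Section~3]{BM}; numbered references to \cite{BM} are to the preprint of July 2013. Let $\Gamma$ be as in Section~\ref{s:coord}, and let $\partial_D\Omega\subset\subset\partial\Omega\setminus\Gamma$ be relatively open. For $z\in H^1(\Omega\setminus\Gamma)$, let $z^\pm$ be the traces on $\Gamma$ from $\Omega^\pm$.

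\begin{definition}
Given $u\in H^1(\Omega\setminus\Gamma)$, we call $(\Gamma,u)$ a \emph{regular critical pair} if
\begin{itemize}
\item[(i)] $\int_\Omega\nabla u\cdot\nabla z=0$ for all $z\in H^1(\Omega\setminus\Gamma)$ with zero trace on $\partial_D\Omega$;
\item[(ii)] $H=|\partial_\tau u^+|^2-|\partial_\tau u^-|^2$ on $\Gamma$;
\item[(iii)] $\inf_\Gamma|u^+-u^-|>0$.
\end{itemize}
\end{definition}

By (i), $u$ is harmonic and satisfies the Neumann condition on $\Gamma$ and on $\partial\Omega\setminus\overline{\partial_D\Omega}$. On each side of $\Gamma$ it is of class $C^2$ up to these parts of the boundary, corners included (Lemma~\ref{reg}). In particular,
\begin{equation}\label{neumann}
\nabla u^\pm=(\partial_\tau u^\pm)\tau\quad\text{on }\Gamma,\qquad\partial_\tau u^\pm=0\quad\text{at the endpoints of }\Gamma.
\end{equation}

An \emph{admissible subdomain} is an open Lipschitz set $U\supset\Gamma$ whose closure does not meet the relative boundary of $\partial_D\Omega$ in $\partial\Omega$. We set $Z:=(\Omega\setminus U)\cup\partial_D\Omega$. A function \emph{vanishes on $Z$} if it is zero a.e.\ in $\Omega\setminus U$ and has approximate limit zero at $\hu$-a.e.\ point of $\partial_D\Omega$. For $BV$ functions the latter means zero trace. We denote by $\dir$ the space of functions in $H^1(\Omega\setminus\Gamma)$ vanishing on $Z$. We denote by $\CC$ the subspace of those which are constant on each of $\Omega^+$ and $\Omega^-$. Thus $\CC=\{0\}$ unless one of $\Omega^\pm$ is subject to no constraint at all.

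For $\vphi\in H^1(\Gamma)$ let
$$
Q(\vphi):=\int_\Gamma\bigl(|\vphi'|^2+H^2\vphi^2\bigr)-\sum_{x\in\Gamma\cap\partial\Omega}\Hb(x)\vphi^2(x),
$$
and let $v_\vphi\in\dir$ be the solution, unique modulo $\CC$, of
\begin{equation}\label{vphi}
\int_\Omega\nabla v_\vphi\cdot\nabla z+\int_\Gamma\bigl[z^+(\vphi\,\partial_\tau u^+)'-z^-(\vphi\,\partial_\tau u^-)'\bigr]=0\qquad\text{for all }z\in\dir.
\end{equation}

\begin{definition}
A regular critical pair is \emph{strictly stable} in $U$ if
$$
\partial^2F[\vphi]:=Q(\vphi)-2\int_\Omega|\nabla v_\vphi|^2>0\qquad\text{for all }\vphi\in H^1(\Gamma)\setminus\{0\}.
$$
\end{definition}

\begin{theorem}\label{main}
Let $(\Gamma,u)$ be a regular critical pair, strictly stable in an admissible subdomain $U$, with $\nabla u$ bounded in $U\cap\Omega$. Then there are $\delta,c>0$ with the following property. If $K\subset\R^2$ is closed, $v\in H^1(\Omega\setminus K)$, $v-u$ vanishes on $Z$ and $\|v-u\|_1<\delta$, then
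\begin{equation}\label{growth}
F(K,v)\ge F(\Gamma,u)+c\Bigl(\int_\Omega\min\{|v-u-k|,1\}\Bigr)^2\qquad\text{for some }k\in\CC.
\end{equation}
In particular $F(K,v)>F(\Gamma,u)$ unless $v-u\in\CC$. If $\CC=\{0\}$, then $u$ is an isolated local minimizer.
\end{theorem}

\begin{remark}
The last assertion is the main theorem of \cite[Theorem~3.7]{BM}. We have made explicit two conditions which are not written in that statement and without which it is false.

The bound on $\nabla u$ only concerns the Dirichlet datum. It is automatic if $\overline U$ does not meet $\partial_D\Omega$, or if the datum is of class $C^{1,\alpha}$. It is also used in the original proof, for instance as a hypothesis of \cite[Theorem~2.4]{BM}. Example~\ref{rough} shows that it cannot be omitted.

If $\CC\ne\{0\}$, the competitors $(\Gamma,u+k)$ with $k\in\CC$ have the same energy as $(\Gamma,u)$, so the minimizer is not isolated. By \eqref{growth}, these functions are the only cases of equality.
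\end{remark}

\section{Construction of the auxiliary fields}\label{s:fields}

From now on the hypotheses of Theorem~\ref{main} hold. The letter $C$ denotes constants which do not depend on the competitor. We take $t_0$ so small that $\overline N\subset U\setminus\overline{\partial_D\Omega}$, and we fix $\kappa\in C_c^\infty(-t_0,t_0)$ with $0\le\kappa\le1$ and $\kappa=1$ near $0$. Changing the sign of $u$ if necessary, we assume $u^+>u^-$ on $\Gamma$.

Extend $u|_{\Omega^+}$ and $u|_{\Omega^-}$ across $\Gamma$ as $C^2$ functions. Their difference is positive near $\Gamma$, so it agrees near $\Gamma$ with some $j\in C^2(\ombar)$ such that $\min j>0$. We now define $u^\pm$ on all of $\Omega$ by
$$
u^+:=u+j\chi_{\Omega^-},\qquad u^-:=u-j\chi_{\Omega^+}.
$$
Then $u^\pm\in H^1(\Omega)\cap C^2(\overline N)$, $u^\pm=u$ in $\Omega^\pm$, $u^+-u^-=j$, and $\nabla u^\pm$ is bounded in $U\cap\Omega$. The gradients $\nabla u^\pm$ need not be divergence-free beyond $\Gamma$, and the first lemma corrects this.

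\begin{lemma}\label{sigma}
There are continuous vector fields $\sigma^\pm$ on $\Omega$, Lipschitz in $N$, such that $\sigma^\pm=\nabla u$ in $\Omega^\pm$, $|\sigma^\pm-\nabla u^\pm|\le C|t|$ in $U\cap\Omega$, and
\begin{equation}\label{divfree}
\int_\Omega\sigma^\pm\cdot dDf=0\qquad\text{for every bounded }f\in BV(\Omega)\text{ vanishing on }Z.
\end{equation}
\end{lemma}

\begin{proof}
We construct $\sigma^+$; the other case is symmetric. In $N\cap\Omega^+$ write $\nabla u=(\nabla\psi)^\perp$, with $\psi$ of class $C^2$ up to the boundary. By the Neumann condition we may take $\psi=0$ on $\Gamma$ and on the lateral sides. Setting $\psi(r,t):=-\kappa(t)\psi(r,-t)$ for $t<0$ gives a function in $C^{1,1}(\overline N)$ which vanishes on the lateral sides. Let $\sigma^+$ be $\nabla u$ in $\Omega^+$, $(\nabla\psi)^\perp$ in $N$, and $0$ elsewhere. This field is divergence-free, and it is continuous up to $\partial\Omega\setminus\overline{\partial_D\Omega}$ and tangent to it. The bound on $\sigma^+-\nabla u^+$ holds because this difference is bounded, is Lipschitz in $N$ and vanishes on $\Gamma$.

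Let $d$ be the distance from $\partial\Omega$. Then
$$
\int_\Omega\min\{d/\e,1\}\,\sigma^+\cdot dDf=-\frac1\e\int_{U\cap\{d<\e\}}f\,\sigma^+\cdot\nabla d .
$$
The set $\overline U\cap\partial\Omega$ consists of a compact subset of $\partial_D\Omega$, near which $f$ has zero trace, and a compact subset of $\partial\Omega\setminus\overline{\partial_D\Omega}$, near which $\sigma^+\cdot\nabla d\to0$ uniformly as $d\to0$. Hence the right-hand side tends to $0$ with $\e$.
\end{proof}

\begin{lemma}\label{xi}
There are $\lambda>0$, $q\in C^\infty(\Gamma)$ and $\xi\in C^2(\ombar;\R^2)$, supported in $\{|t|<t_0\}$, such that
\begin{itemize}
\item[(a)] $Q(\vphi)=\int_\Gamma\bigl((\vphi'-q\vphi)^2+\lambda\vphi^2\bigr)$ for all $\vphi\in H^1(\Gamma)$;
\item[(b)] $|\xi|\le1$ in $\Omega$, $\xi\cdot\nb=0$ on $\partial\Omega$, and $\xi=\nu$, $\dv\xi^\perp=q$ on $\Gamma$;
\item[(c)] the function $W:=\dv\xi+|\nabla u^-|^2-|\nabla u^+|^2$ satisfies, for every $\e>0$,
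$$
|W-\lambda t|\le\e|t|+C_\e t^2\qquad\text{in }U\cap\Omega.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda:=\min\{Q(\vphi):\int_\Gamma\vphi^2=1\}$, which is positive because $Q\ge\partial^2F$. A nonnegative minimizer $\theta$ solves $-\theta''+H^2\theta=\lambda\theta$ with Robin boundary conditions. It is positive on $[0,L]$, since $\theta'$ would vanish at any zero. The function $q:=\theta'/\theta$ satisfies
\begin{equation}\label{riccati}
q'+q^2=H^2-\lambda,\qquad q(0)=-\Hb(\gamma(0)),\qquad q(L)=\Hb(\gamma(L)).
\end{equation}
Expanding the square and integrating $q(\vphi^2)'$ by parts gives (a).

We look for $\xi$ in the form
$$
\xi=\kappa(t)\,\frac{\nu-m\tau}{\sqrt{1+m^2}},\qquad m\in C^2(\overline N).
$$
It is tangent to $\partial\Omega$ if $m=(\nu\cdot\nb)/(\tau\cdot\nb)$ on the sides $r=0$ and $r=L$. Call these boundary values $m_0(t)$ and $m_L(t)$. They are of class $C^2$ and vanish at $t=0$. At the endpoints of $\Gamma$ the derivative of $\nb$ along the side is $\Hb\nu$, and that of $\nu$ is zero. Thus $m_0'(0)=q(0)$ and $m_L'(0)=q(L)$ by \eqref{riccati}. Therefore
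$$
m:=t\,q(r)+\bigl(1-\tfrac rL\bigr)\bigl(m_0(t)-t\,q(0)\bigr)+\tfrac rL\bigl(m_L(t)-t\,q(L)\bigr)
$$
has the required boundary values, and $m=0$, $\partial_\nu m=q$ on $\Gamma$. By \eqref{divformula} we obtain on $\Gamma$
$$
\dv\xi^\perp=q,\qquad\dv\xi=H,\qquad\partial_\nu\dv\xi=-q^2-q'-H^2=\lambda-2H^2 .
$$
This proves (b).

Differentiating $\nabla u^\pm\cdot\nu=0$ along $\Gamma$ gives $D^2u^\pm[\tau,\nu]=-H\partial_\tau u^\pm$. Hence $\partial_\nu|\nabla u^\pm|^2=-2H|\nabla u^\pm|^2$ on $\Gamma$. By the criticality condition (ii), $W=0$ and $\partial_\nu W=\lambda-2H^2+2H^2=\lambda$ on $\Gamma$. Since $W$ is of class $C^1(\overline N)$ and bounded in $U\cap\Omega$, (c) follows.
\end{proof}

\section{Local minimality among two-phase competitors}\label{s:two}

\subsection{The excess of a set}
A set $E\subset\Omega$ of finite perimeter is \emph{admissible} if
$$
h:=\chi_{\Omega^+}-\chi_E
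$$
vanishes on $Z$. Then $\rb E\subset\overline U$. Note that $ht=|ht|$. The \emph{excess} of $E$ is
$$
e(E):=\int_{\rb E}(1-\xi\cdot\nu_E)+\lambda\int_\Omega|ht| .
$$
For $Y\in C^1(\ombar;\R^2)$ tangent to $\partial\Omega$, the Gauss-Green formula reads
\begin{equation}\label{GG}
\int_{\rb E}Y\cdot\nu_E=\int_\Gamma Y\cdot\nu+\int_\Omega h\dv Y .
\end{equation}
Moreover, since $|\xi|\le1$,
\begin{equation}\label{tilt}
(\xi^\perp\cdot\nu_E)^2\le|\nu_E-\xi|^2\le2(1-\xi\cdot\nu_E).
\end{equation}

\begin{lemma}\label{excess}
Let $E$ be admissible and let $f\in SBV(\Omega)$ be bounded. Then
\begin{itemize}
\item[(a)] $\displaystyle\int_{\rb E}\bigl(t^2+(\sigma^\pm\cdot\nu_E)^2\bigr)\le Ce(E)$;
\item[(b)] $\|h\|_1\le Ce(E)^{1/2}$ and $\displaystyle\int_\Omega|h|t^2\le C\|h\|_1^{1/2}e(E)$;
\item[(c)] $\displaystyle\int_{\rb E}f_\tin^2\le C\int_E\bigl(f^2+|f||\nabla f|\bigr)+C\|f\|_\infty^2\bigl(e(E)+\hu(S_f\setminus\rb E)\bigr)$.
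\end{itemize}
Estimate (c) also holds for $f_\tout$, with the volume integral taken over $\Omega\setminus E$.
\end{lemma}

\begin{proof}
(a) By \eqref{GG} with $Y=t^2\xi$,
$$
\int_{\rb E}t^2=\int_{\rb E}t^2(1-\xi\cdot\nu_E)+\int_\Omega h\dv(t^2\xi)\le Ce(E).
$$
Since $\sigma^\pm\cdot\xi=0$ on $\Gamma$, we have $|\sigma^\pm\cdot\nu_E|\le C|t|+C|\nu_E-\xi|$ on $\rb E$, and we conclude by \eqref{tilt}.

(b) Splitting $\Omega$ at $|t|=\rho$ gives $\|h\|_1\le C\rho+Ce(E)/\rho$ for all $\rho>0$, whence the first bound. By (a), the $BV$ norm of $t^2h$ is at most $Ce(E)$, and by (B3) so is its $L^2$ norm. The second bound follows from $\int_\Omega|h|t^2\le\|h\|_2\|t^2h\|_2$.

(c) We have $\int_\Omega\xi\cdot dD(f^2\chi_E)=-\int_Ef^2\dv\xi$. By (B4), this bounds $\int_{\rb E}f_\tin^2\,\xi\cdot\nu_E$ by the right-hand side of (c). The remainder $\int_{\rb E}f_\tin^2(1-\xi\cdot\nu_E)$ is at most $\|f\|_\infty^2e(E)$. For $f_\tout$ use $f^2\chi_{\Omega\setminus E}$.
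\end{proof}

The next lemma identifies the limit of the rescaled excess from below.

\begin{lemma}\label{blowup}
Let $E_n$ be admissible sets with $e(E_n)\le C\alpha_n^2$, where $\alpha_n\to0^+$. Then there is $\vphi\in H^1(\Gamma)$ such that, along a subsequence,
\begin{equation}\label{hconv}
\frac1{\alpha_n}\int_\Omega h_ng\to\int_\Gamma\vphi g
\end{equation}
for every $g$ which is bounded in $U\cap\Omega$ and continuous on $\overline N$, and
\begin{equation}\label{liminf}
\liminf_n\frac{e(E_n)}{\alpha_n^2}\ge\frac12Q(\vphi).
\end{equation}
\end{lemma}

\begin{proof}
Set $\vphi_n(r):=\alpha_n^{-1}\int_{-t_0}^{t_0}h_n(r,t)\,dt$. A subset of a half-line $\{\pm t>0\}$ of measure $\ell$ has $\int|t|\,dt\ge\ell^2/2$. As $h_n$ has the sign of $t$, it follows that $\frac12\vphi_n(r)^2\le\alpha_n^{-2}\int_{-t_0}^{t_0}|h_nt|\,dt$. Integrate in $r$, using $dr\,dt\le(1+C|t|)\,dx$ and $\int_\Omega|h_n|t^2=o(\alpha_n^2)$ from Lemma~\ref{excess}(b). We find that a subsequence of $\vphi_n$ converges weakly in $L^2(0,L)$ to some $\vphi$, with
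\begin{equation}\label{l1}
\frac12\int_\Gamma\vphi^2\le\liminf_n\frac1{\alpha_n^2}\int_\Omega|h_nt| .
\end{equation}
For $g$ as in the statement and every $\e>0$,
$$
\Bigl|\int_\Omega h_ng-\alpha_n\int_\Gamma\vphi_ng\Bigr|\le\int_\Omega|h_n|\,(\e+C_\e|t|)\le C\e\alpha_n+C_\e\alpha_n^2,
$$
which gives \eqref{hconv}.

Let $\zeta\in C^1_c(\Omega)$. Applying \eqref{GG} to $Y=\zeta\xi^\perp$ and to $Y=\zeta^2\xi$, and using \eqref{hconv} and Lemma~\ref{xi}(b), we get
$$
\frac1{\alpha_n}\int_{\rb E_n}\zeta\,\xi^\perp\cdot\nu_{E_n}\to\int_\Gamma\vphi\,(\zeta'+q\zeta),\qquad\int_{\rb E_n}\zeta^2\to\int_\Gamma\zeta^2 .
$$
By the Cauchy-Schwarz inequality and \eqref{tilt},
$$
\Bigl(\int_\Gamma\vphi\,(\zeta'+q\zeta)\Bigr)^2\le2\int_\Gamma\zeta^2\cdot\liminf_n\frac1{\alpha_n^2}\int_{\rb E_n}(1-\xi\cdot\nu_{E_n}).
$$
Hence $\vphi\in H^1(\Gamma)$, and $\frac12\int_\Gamma(\vphi'-q\vphi)^2$ is at most the last lower limit. Adding $\lambda$ times \eqref{l1} and recalling Lemma~\ref{xi}(a), we obtain \eqref{liminf}.
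\end{proof}

\subsection{The minimality inequality}
A \emph{two-phase pair} $(E,w)$ consists of an admissible set $E$ and a bounded function $w\in SBV(\Omega)$ vanishing on $Z$, with $\nabla w\in L^2$ and $\hu(S_w)<\infty$. It represents the competitor $u_E+w$, where
$$
u_E:=u^+\chi_E+u^-\chi_{\Omega\setminus E}=u-jh .
$$
With $J:=S_w\setminus\rb E$, we define its energy and its squared distance from $(\Omega^+,0)$ by
\begin{align*}
G(E,w)&:=\int_\Omega|\nabla u_E+\nabla w|^2+\hu(\rb E)+\hu(J),\\
\E(E,w)&:=\int_\Omega\bigl(w^2+|\nabla w|^2\bigr)+e(E)+\hu(J).
\end{align*}
Writing $\E$ for $\E(E,w)$, Lemma~\ref{excess}(c) gives
\begin{equation}\label{trace}
\int_{\rb E}\bigl(w_\tin^2+w_\tout^2\bigr)\le C\|w\|_2\,\E^{1/2}+C\|w\|_\infty^2\,\E .
\end{equation}
If $\|w\|_\infty\le1$, the $BV$ norm of $w^2$ is therefore at most $C\E$, and (B3) yields
\begin{equation}\label{L4}
\|w\|_4^2\le C\,\E(E,w).
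\end{equation}

We call the pair \emph{normalized} if $\int_Ew=0$ whenever $\chi_{\Omega^+}\in\CC$, and $\int_{\Omega\setminus E}w=0$ whenever $\chi_{\Omega^-}\in\CC$. When $\CC=\{0\}$ this is no condition.

\begin{proposition}\label{twophase}
There are $\eta_0\in(0,1)$ and $c_0>0$ such that
$$
G(E,w)\ge F(\Gamma,u)+c_0\,\E(E,w)
$$
for every normalized two-phase pair with $\|h\|_1\le\eta_0$ and $\|w\|_\infty\le\eta_0$.
\end{proposition}

\begin{proof}
Suppose not. Then there are normalized pairs $(E_n,w_n)$ with
$$
\|h_n\|_1+\|w_n\|_\infty\to0,\qquad G(E_n,w_n)-F(\Gamma,u)<\tfrac1n\,\E_n,
$$
where $\E_n:=\E(E_n,w_n)$. We have $\E_n>0$, because $G(\Omega^+,0)=F(\Gamma,u)$. We omit the index $n$ in the first two steps.

\step{Step 1. Expansion of the energy.}
By \eqref{GG} with $Y=\xi$ and the definition of $W$,
$$
G(E,w)-F(\Gamma,u)=\int_\Omega|\nabla w|^2+\hu(J)+\int_{\rb E}(1-\xi\cdot\nu_E)+\int_\Omega hW+2\int_\Omega\nabla u_E\cdot\nabla w .
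$$
Lemma~\ref{excess}(b) gives $\int_\Omega|h|t^2=o(\E)$. Hence $\int_\Omega hW=\lambda\int_\Omega|ht|+o(\E)$ by Lemma~\ref{xi}(c).

The field $\nabla u_E$ differs from $\sigma^+\chi_E+\sigma^-\chi_{\Omega\setminus E}$ by at most $C|ht|$, and $\|ht\|_2\|\nabla w\|_2=o(\E)$. We apply \eqref{divfree} to $w\chi_E$ and to $w\chi_{\Omega\setminus E}$. By (B4), and since $\|w\|_\infty\hu(J)=o(\E)$,
$$
\int_\Omega\nabla u_E\cdot\nabla w=I+o(\E),\qquad I:=\int_{\rb E}\bigl(w_\tout\,\sigma^--w_\tin\,\sigma^+\bigr)\cdot\nu_E .
$$
Altogether,
\begin{equation}\label{expansion}
\int_\Omega|\nabla w|^2+\hu(J)+e(E)+2I\le o(\E).
\end{equation}

\step{Step 2. Choice of the scale.}
By Lemma~\ref{excess}(a) and \eqref{trace}, $|I|\le C\|w\|_2^{1/2}\E^{3/4}+o(\E)$. Thus \eqref{expansion} gives
$$
\E\le\|w\|_2^2+C\|w\|_2^{1/2}\E^{3/4}+o(\E).
$$
Setting $\alpha_n:=\|w_n\|_2\to0$, we conclude by Young's inequality that $0<\E_n\le C\alpha_n^2$ for large $n$.

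\step{Step 3. Compactness.}
We pass to a subsequence and a function $\vphi$ as in Lemma~\ref{blowup}, and set $z_n:=w_n/\alpha_n$. Then $\nabla z_n$ is bounded in $L^2$, and $z_n$ is bounded in $L^4$ by \eqref{L4}. For every $\rho>0$, Lemma~\ref{excess}(a) shows that the jump part of $Dz_n$ has mass in $\{|t|>\rho\}$ at most
$$
\frac{2\|w_n\|_\infty}{\alpha_n}\Bigl(\hu(J_n)+\frac1{\rho^2}\int_{\rb E_n}t^2\Bigr)\le C_\rho\,\alpha_n\to0 .
$$
By (B3), applied locally in $\Omega\setminus\Gamma$, and by the $L^4$ bound, a further subsequence satisfies
$$
z_n\to z\quad\text{in }L^2(\Omega),\qquad\nabla z_n\rightharpoonup\nabla z\quad\text{in }L^2(\Omega;\R^2),
$$
where $z\in H^1(\Omega\setminus\Gamma)$ and $\|z\|_2=1$. Clearly $z=0$ in $\Omega\setminus U$. Extending $z_n$ by zero across $\partial_D\Omega$ creates no jump, so the same argument shows that the extension of $z$ by zero is of class $H^1$ near each point of $\partial_D\Omega$. Hence $z\in\dir$. The normalization passes to the limit and makes $z$ orthogonal to $\CC$ in $L^2$.

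\step{Step 4. Limit of the coupling term.}
Fix $\zeta\in C^1(\ombar)$. Applying \eqref{divfree} to $\zeta h_n$, and then \eqref{hconv} and \eqref{neumann}, we find
$$
\frac1{\alpha_n}\int_{\rb E_n}\zeta\,\sigma^+\cdot\nu_{E_n}=\frac1{\alpha_n}\int_\Omega h_n\,\sigma^+\cdot\nabla\zeta\to\int_\Gamma\vphi\,\partial_\tau u^+\,\zeta'=-\int_\Gamma\zeta\,(\vphi\,\partial_\tau u^+)' .
$$
Next we apply Lemma~\ref{excess}(c) to $f=w_n-\alpha_n\zeta$, which tends to zero uniformly. It gives
$$
\limsup_n\int_{\rb E_n}\bigl((z_n)_\tin-\zeta\bigr)^2\le\omega(\zeta):=C\|z-\zeta\|_{L^2(\Omega^+)}\bigl(1+\|\zeta\|_{H^1(\Omega^+)}\bigr),
$$
with $C$ independent of $\zeta$. By Lemma~\ref{excess}(a), the norm of $\sigma^+\cdot\nu_{E_n}/\alpha_n$ in $L^2(\rb E_n)$ is bounded. Therefore
$$
\limsup_n\Bigl|\frac1{\alpha_n^2}\int_{\rb E_n}(w_n)_\tin\,\sigma^+\cdot\nu_{E_n}+\int_\Gamma\zeta\,(\vphi\,\partial_\tau u^+)'\Bigr|\le C\omega(\zeta)^{1/2}.
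$$
Now let $\zeta\to z$ in $H^1(\Omega^+)$. Then $\omega(\zeta)\to0$ and $\zeta\to z^+$ in $L^2(\Gamma)$. The term with $w_\tout$ is handled in the same way, with $\Omega^-$ in place of $\Omega^+$. In view of \eqref{vphi},
\begin{equation}\label{coupling}
\frac{I_n}{\alpha_n^2}\to\int_\Gamma\bigl[z^+(\vphi\,\partial_\tau u^+)'-z^-(\vphi\,\partial_\tau u^-)'\bigr]=-\int_\Omega\nabla v_\vphi\cdot\nabla z .
\end{equation}

\step{Step 5. Conclusion.}
Divide \eqref{expansion} by $\alpha_n^2$ and let $n\to\infty$. By \eqref{liminf} and \eqref{coupling},
$$
0\ge\int_\Omega|\nabla z|^2+\frac12Q(\vphi)-2\int_\Omega\nabla v_\vphi\cdot\nabla z=\int_\Omega|\nabla z-\nabla v_\vphi|^2+\frac12\,\partial^2F[\vphi].
$$
Strict stability forces $\vphi=0$, and then $\nabla z=0$, that is, $z\in\CC$. This is impossible, since $z$ is orthogonal to $\CC$ and $\|z\|_2=1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

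Fix $0<\eta<\min\{\eta_0/2,\ \frac13\min j\}$. In this section constants may depend on $\eta$, but not on $\delta$. Let $(K,v)$ be as in the statement; we may assume $F(K,v)<\infty$.

\step{Step 1. Construction of a two-phase pair.}
Consider
$$
p:=\frac{v-u^-}{j}=\chi_{\Omega^+}+\frac{v-u}{j}.
$$
The first expression shows that $p\in H^1(\Omega\setminus K)$. By (B1), its truncations belong to $SBV(\Omega)$ and jump only on $K$. Let $M:=\{\frac13<p<\frac23\}$. We apply (B2), with $A=\Omega\setminus K$, to the truncation of $p$ to $[\frac13,\frac23]$. This gives a level $\ell\in(\frac13,\frac23)$ such that $E:=\{p>\ell\}$ has finite perimeter and
\begin{equation}\label{coarea}
\hu(\rb E\setminus K)\le3\int_M|\nabla p| .
\end{equation}
Where $h\ne0$ we have $|p-\chi_{\Omega^+}|\ge\frac13$. Therefore
\begin{equation}\label{pointwise}
j|h|\le3|v-u|,\qquad|v-u_E|\le4|v-u| .
\end{equation}
Let $w$ be the truncation of $v-u_E=j(p-\chi_E)$ to $[-\eta,\eta]$. It does not change if $p$ is first truncated to $[-1,2]$. Hence $w\in SBV(\Omega)$, and $S_w\subset K\cup\rb E$ up to an $\hu$-null set. By \eqref{pointwise}, both $h$ and $w$ vanish on $Z$, and $\|h\|_1+\|w\|_1\le C\delta$. In particular $(E,w)$ is a two-phase pair.

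\step{Step 2. Comparison of the energies.}
Let $B:=\{|w|=\eta\}$. Then $|B|\le C\delta$, and $B\subset U$ up to a null set. The choice of $\eta$ gives $M\subset B$. Almost everywhere, $\nabla u_E+\nabla w$ equals $\nabla v$ outside $B$, and equals the bounded field $\nabla u_E$ in $B$. Moreover $|\nabla p|\le C(1+|\nabla v|)$ in $M$. By \eqref{coarea} and Young's inequality,
\begin{equation}\label{compare}
G(E,w)\le\int_{\Omega\setminus B}|\nabla v|^2+\hu(K\cap\Omega)+C\int_B(1+|\nabla v|)\le F(K,v)+C|B| .
\end{equation}

\step{Step 3. Normalization.}
Let $k^+$ be the mean of $w$ over $E$ if $\chi_{\Omega^+}\in\CC$, and $k^+:=0$ otherwise. Define $k^-$ likewise, using $\Omega\setminus E$ and $\chi_{\Omega^-}$. Set $k:=k^+\chi_{\Omega^+}+k^-\chi_{\Omega^-}\in\CC$ and
$$
\tilde w:=w-k^+\chi_E-k^-\chi_{\Omega\setminus E}=w-k+(k^+-k^-)h .
$$
(If $\CC=\{0\}$, then $\tilde w=w$.) The pair $(E,\tilde w)$ is a normalized two-phase pair, and $G(E,\tilde w)=G(E,w)$. For small $\delta$ we have $\|h\|_1\le\eta_0$ and $|k^\pm|\le C\delta\le\eta/2$. Thus $\|\tilde w\|_\infty\le\eta_0$, and $|\tilde w|\ge\eta/2$ in $B$.

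\step{Step 4. Conclusion.}
Write $\E:=\E(E,\tilde w)$. By Chebyshev's inequality and \eqref{L4}, $|B|^{1/2}\le C\|\tilde w\|_4^2\le C\E$. Since also $|B|^{1/2}\le C\delta^{1/2}$, we get $|B|\le C\delta^{1/2}\E$. Proposition~\ref{twophase} and \eqref{compare} now give, for small $\delta$,
$$
F(K,v)-F(\Gamma,u)\ge\bigl(c_0-C\delta^{1/2}\bigr)\E\ge\frac{c_0}2\,\E .
$$
Finally, $v-u-k=\tilde w$ outside $B\cup\{h\ne0\}$, and $|B|\le C\|\tilde w\|_1$. By Lemma~\ref{excess}(b),
$$
\int_\Omega\min\{|v-u-k|,1\}\le\|\tilde w\|_1+|B|+\|h\|_1\le C\E^{1/2}.
$$
This proves \eqref{growth}.\qed

\section{An example}\label{s:ex}

We show that a strictly stable pair with a rough Dirichlet datum need not be a local minimizer.

\begin{example}\label{rough}
Let $\Omega$ be a smooth dumbbell, symmetric about the $x_1$-axis, and let $\Gamma=\ombar\cap\{x_2=0\}$ be a segment across its neck, with $\Hb<0$ at both endpoints. Let $\partial_D\Omega$ consist of a straight open segment $\Sigma\subset\partial\Omega\cap\partial\Omega^+$ and its mirror image, and fix $x_0\in\Sigma$. Let $u_0\in H^1(\Omega^+)$ be harmonic, equal to $|x-x_0|^{1/4}$ on $\Sigma$, and subject to the Neumann condition on the rest of $\partial\Omega^+$. Set $u:=1+\e u_0$ in $\Omega^+$ and $u(x_1,x_2):=\e u_0(x_1,-x_2)$ in $\Omega^-$.

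Then $(\Gamma,u)$ is a regular critical pair. The form $Q$ is coercive on $H^1(\Gamma)$, and $\|\nabla v_\vphi\|_2\le C\e\|\vphi\|_{H^1}$. So for a fixed small $\e>0$ the pair is strictly stable in an admissible subdomain $U\ni x_0$.

By the $H^{1/2}$ trace inequality and scaling, the Dirichlet energy of $u$ in the half-disc $B_\rho(x_0)\cap\Omega$ is at least $2c\rho^{1/2}$ for small $\rho$, with $c>0$. Remove from the half-disc a strip along $\Sigma$ so thin that the remaining open set $D$ carries half of this energy. The competitor $K:=\Gamma\cup\partial D$, $v:=u\chi_{\Omega\setminus D}$ agrees with $u$ on $Z$, and
$$
F(K,v)-F(\Gamma,u)\le C\rho-c\rho^{1/2}<0
$$
for small $\rho$, although $\|v-u\|_1\to0$ as $\rho\to0$.
\end{example}

\section{Appendix}

It remains to verify the regularity of $u$ stated in Section~\ref{s:setting}. We use the Kellogg-Warschawski theorem \cite[Theorems~3.5 and~3.6]{Pom}: a conformal map of the disc onto a domain bounded by a Jordan curve of class $C^{2,1/2}$ extends to a $C^{2,1/2}$ diffeomorphism of the closures.

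\begin{lemma}\label{reg}
If $u\in H^1(\Omega\setminus\Gamma)$ satisfies condition (i) of Section~\ref{s:setting}, then $u|_{\Omega^\pm}$ is of class $C^2$ up to the boundary near every point of $\partial\Omega^\pm\setminus\overline{\partial_D\Omega}$.
\end{lemma}

\begin{proof}
By the theorem just quoted, a boundary arc of class $C^{2,1/2}$ can be straightened locally by a conformal map of class $C^{2,1/2}$. Such a map preserves weak solutions of the homogeneous Neumann problem for the Laplacian, and these extend harmonically across a straight boundary by even reflection. So a weak solution is of class $C^2$ up to any $C^{2,1/2}$ arc on which it satisfies the Neumann condition. This covers all points except the endpoints of $\Gamma$.

At an endpoint, we first straighten $\partial\Omega$, so that $\Omega$ becomes $\{y_1>0\}$ locally. Then $\Gamma$ becomes a graph $y_2=g(y_1)$, $y_1\ge0$, with $g\in C^{2,1/2}$, and $g'(0)=0$ by orthogonality. The even extension of $g$ is again of class $C^{2,1/2}$. The even extension of $u|_{\Omega^\pm}$ in $y_1$ solves the Neumann problem on one side of its graph, and the first part of the proof applies.
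\end{proof}

\end{document}
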